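\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
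\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Odd dimensional homogeneous Finsler spaces with positive flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the unit tangent bundle of every compact rank one symmetric space carries a homogeneous Finsler metric of positive flag curvature. Thus, in odd dimensions, the list of positively curved homogeneous spaces exceeds the Riemannian list by three infinite series. We also treat three coset spaces of dimension $11$, one of which shows that the two lists differ even for reversible metrics. Conversely, with no assumption of reversibility, we prove that there are no further examples, with the possible exception of one quotient $\Sp(2)/\mathrm{U}(1)$ and one series of $2$-sphere bundles over the unit tangent bundles of quaternionic projective spaces.
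\end{abstract}

\section{Introduction}

Homogeneous Riemannian manifolds of positive sectional curvature are scarce. By the work of Berger, Wallach, Aloff--Wallach and B\'erard-Bergery \cite{Be,Wa,AW,BB} (see also \cite{WZ,XW}), the simply connected ones of dimension greater than $24$ are diffeomorphic to rank one symmetric spaces. Finsler geometry poses the following question.

\begin{problem}\label{prob}
Which coset spaces $G/H$ carry a $G$-invariant Finsler metric of positive flag curvature?
\end{problem}

Such a coset space will be called {\it positively curved}. Xu, Deng, Huang and Hu \cite{XDHH} proved that an even dimensional positively curved coset space always carries an invariant Riemannian metric of positive sectional curvature. In odd dimensions, Xu--Deng \cite{XD} and Xu--Ziller \cite{XZ} reached the same conclusion for {\it reversible} metrics, apart from five spaces which they left undecided:
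\begin{equation}\label{five}
\begin{gathered}
\Sp(2)/\diag(z,z^3),\qquad \Sp(2)/\diag(z,z),\qquad \Sp(3)/\diag(z,z,q),\\
\SU(4)/\diag(zA,z,\bar z^3),\qquad \mathrm{G}_2/\SU(2)_{\rm long}.
\end{gathered}
\end{equation}
Here $z\in\mathrm U(1)$, $q\in\Sp(1)$, $A\in\SU(2)$, and $\SU(2)_{\rm long}$, $\SU(2)_{\rm short}$ denote the subgroups of $\mathrm G_2$ given by a long and a short root. Irreversible metrics have been treated within special classes, such as normal metrics \cite{XDn} and very standard metrics \cite{XX}, and again only the Riemannian list appeared. See \cite{DX} for a survey. To our knowledge, no positively curved coset space outside the Riemannian list has been found before.

Our first theorem provides infinitely many.

\begin{theorem}\label{thm1}
Let $M=G/K$ be a compact rank one symmetric space of dimension at least $2$. Then the unit tangent bundle $T^1M=G/H$ carries a $G$-invariant Finsler metric of positive flag curvature.
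\end{theorem}

The spaces $T^1S^n=\SO(n+1)/\SO(n-1)$ and $T^1\mathbb{C}\mathrm P^n$ with $n\geq3$, $T^1\mathbb H\mathrm P^n$ with $n\geq 2$, and $T^1\mathbb O\mathrm P^2=\mathrm F_4/\Spin(7)$ are not on the Riemannian list. The next theorem adds two more manifolds, and decides the last two cases of (\ref{five}).

\begin{theorem}\label{thm2}
\begin{enumerate}
\item The space $\mathrm G_2/\SU(2)_{\rm long}$ carries a reversible invariant Finsler metric of positive flag curvature.
\item The space $\mathrm G_2/\SU(2)_{\rm short}$ is positively curved.
\item The space $\SU(4)/\diag(zA,z,\bar z^3)$ is positively curved, but it carries no reversible invariant metric of positive flag curvature.
\end{enumerate}
\end{theorem}

In the opposite direction we have the following classification, in which nothing is assumed about the type of the metric.

\begin{theorem}\label{thm3}
Let $G$ be a compact connected Lie group and $H$ a closed connected subgroup, such that $\h=\mathrm{Lie}(H)$ contains no nonzero ideal of $\g=\mathrm{Lie}(G)$ and $\dim G/H\geq3$ is odd. If $G/H$ is positively curved, then up to coverings and automorphisms it is one of the following:
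\begin{enumerate}
\item a space with a $G$-invariant Riemannian metric of positive sectional curvature, that is, a homogeneous sphere, an Aloff--Wallach space or one of the two Berger spaces;
\item a space in Theorem \ref{thm1}, or $\Spin(7)/\SU(3)=T^1S^7$;
\item a space in Theorem \ref{thm2};
\item $\Sp(2)/\diag(z,z^3)$, or $\Sp(n+1)/(\diag(z,z)\times\Sp(n-1))$ with $n\geq1$.
\end{enumerate}
Conversely, all the spaces in items 1, 2 and 3 are positively curved.
\end{theorem}

Together with \cite{XDHH}, this answers Problem \ref{prob}, up to coverings, for every coset space except those in item 4. We have not been able to decide those. In particular, the answer is complete whenever $\h$ is semisimple, and whenever $\g$ is not a symplectic algebra.

Our metrics are obtained by perturbing the {\it dual} norm of a normal homogeneous metric. For Riemannian metrics such perturbations are the inverse-linear paths of Huizenga--Tapp and Schwachh\"ofer--Tapp \cite{HT,ST}, which generalize Cheeger's deformation \cite{Ch}; a related second order computation is in \cite{XW}. Projectivized tangent bundles occur in Wilking's metrics of almost everywhere positive curvature \cite{Wi}. An inhomogeneous Riemannian metric of positive curvature on $T^1S^3=S^2\times S^3$ was recently given in \cite{GFL}. Neither of these two constructions is used here.

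Section 2 collects the known facts that we need. In Section 3 we express the flag curvature through the dual norm, and derive one necessary and one sufficient condition for positivity. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 4, 5 and 6.

\section{Preliminaries}

\subsection{Dual norms and geodesics}

Let $G$ be compact. Fix an $\Ad(G)$-invariant inner product $\la\cdot,\cdot\ra$ on $\g$, and let $\g=\h+\m$ be the orthogonal decomposition. A subscript indicates the orthogonal projection to a subspace. We identify both the tangent and the cotangent space of $G/H$ at $o=eH$ with $\m$.

By Legendre duality, an invariant Finsler metric $F$ amounts to the function $\mathcal H=\frac12(F^*)^2$ on $\m\backslash\{0\}$. This can be any smooth, $\Ad(H)$-invariant, positively $2$-homogeneous function with positive definite Hessian. The metric is reversible if and only if $\mathcal H$ is even. For $p\in\m\backslash\{0\}$ put
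\[
u=\nabla\mathcal H(p),\qquad A=\mathrm{Hess}\,\mathcal H(p),\qquad M=A^{-1},\qquad Jx=[p,x]_\m .
\]
Then $u=Ap$, and the fundamental tensor of $F$ at $u$ is $\la M\cdot,\cdot\ra$. The invariance of $\mathcal H$ gives the first of the following identities, and differentiation gives the second:
\begin{equation}\label{inv}
[p,u]_\h=0,\qquad [p,AZ]_\h=[u,Z]_\h\quad(Z\in\m).
\end{equation}

Let $g(t)\cdot o$ be a geodesic, $u=(g^{-1}\dot g)_\m$ its velocity and $p$ the corresponding covector. By Noether's theorem $\Ad(g)p$ is constant, that is, $\dot p=[p,g^{-1}\dot g]$. Unless stated otherwise, we use the lift with $g(0)=e$ and $g^{-1}\dot g=u$.

\subsection{Fixed point sets, ranks and Condition (A)}

Let $L\subset H$ be a subgroup. The component through $o$ of its fixed point set is totally geodesic, and is an orbit of the connected centralizer of $L$. It is positively curved if $G/H$ is, provided its dimension exceeds $1$; see \cite{XD,XZ}. If $L$ fixes $p(0)$, then $g(t)$ centralizes $L$, and $A$ commutes with $\Ad(L)$ along the geodesic.

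If $G/H$ is positively curved, then $\mathrm{rk}\,\g-\mathrm{rk}\,\h$ is $0$ in even dimensions and $1$ in odd dimensions (\cite[Theorem 5.2]{XDHH} and \cite{XD}).

Two roots $\alpha,\beta$ are {\it strongly orthogonal} if $\alpha\neq\pm\beta$ and neither of $\alpha\pm\beta$ is a root. A proper subalgebra $\fk\subset\g$ of maximal rank satisfies {\it Condition (A)} if no two roots outside $\fk$ are strongly orthogonal. For simple $\g$, Wallach \cite[Proposition 6.1]{Wa} showed that $(\g,\fk)$ is then a rank one symmetric pair or one of
\[
(C_n,C_{n-1}+\R),\quad (G_2,A_2),\quad (A_2,\R^2),\quad (C_3,3A_1),\quad (F_4,D_4).
\]

\section{A flag curvature formula in terms of the dual norm}

\subsection{The formula and an obstruction}

Along a geodesic, put $x'=\dot x+[u,x]_\m$ for $\m$-valued functions, and extend this derivative to operators by the Leibniz rule. It is compatible with $\la\cdot,\cdot\ra$. Let $R_u$ be the Riemann curvature, and set
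\[
\mathcal K(p,Z)=\la MR_u(AZ),AZ\ra .
\]
The flag curvature is positive exactly when $\mathcal K(p,Z)>0$ for all orthonormal pairs $p,Z$ in $\m$. The following is a dual form of Huang's formula \cite{Hu}. We write $|x|_M^2=\la Mx,x\ra$.

\begin{theorem}\label{formula}
For $p\in\m\backslash\{0\}$ and $Z\in\m$,
\[
\mathcal K(p,Z)=\tfrac12\la A''Z,Z\ra-|A'Z|_M^2+\tfrac14|A'Z+AJAZ|_M^2+\la[u,AZ]_\h,[u,Z]_\h\ra .
\]
\end{theorem}

\begin{proof}
Lift a variation through geodesics so that $x=g^{-1}\delta g$ lies in $\m$. Write $g^{-1}\dot g=u+h$, where $h\in\h$ vanishes on the central geodesic. From $\delta(u+h)=\dot x+[u,x]$ we get $\delta u=x'$, $\delta h=[u,x]_\h$ and $\delta p=Mx'$. Varying $\dot p=[p,u+h]$ gives the Jacobi equation
\[
x''+2Nx'-A[p,[u,x]_\h]=0,\qquad N=\tfrac12A(M'-J).
\]
Comparing it with $D^2x+R_ux=0$, we find that the covariant derivative is $Dx=x'+Nx$ and that $R_ux=-N'x-N^2x-A[p,[u,x]_\h]$. Since $J$ and $J'$ are skew and $M'-MN$ is the transpose of $MN$,
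\[
\la MR_ux,x\ra=|Nx|_M^2-\tfrac12\la M''x,x\ra+\la[u,x]_\h,[p,x]_\h\ra .
\]
Now put $x=AZ$, and use $M'=-MA'M$, $M''=-MA''M+2MA'MA'M$ and (\ref{inv}).
\end{proof}

\begin{lemma}\label{obs}
Let $Z\neq0$ be orthogonal to $p(0)$, and put $Z(t)=\Ad(g(t))^{-1}Z$. If $Z(t)\in\m$ and $JAZ(t)=0$ for all $t$, then $F$ does not have positive flag curvature.
\end{lemma}

\begin{proof}
We have $Z(t)'=0$ and $[u,Z(t)]_\h=0$. By Theorem \ref{formula}, the bounded function $f=\la AZ(t),Z(t)\ra$ satisfies $\ddot f\geq2\mathcal K(p(t),Z(t))$. If the curvature were positive, compactness would give $\ddot f$ a positive lower bound, which is absurd.
\end{proof}

\subsection{Perturbations of a normal metric}

A {\it perturbation} is a smooth, $\Ad(H)$-invariant, positively $2$-homogeneous function $\phi$ on $\m\backslash\{0\}$. For small $\varepsilon$, the function $\mathcal H=\frac12|p|^2+\varepsilon\phi$ defines an invariant Finsler metric. Write $w=\nabla\phi(p)$ and $\Psi=\mathrm{Hess}\,\phi(p)$. For an operator $S$ on $\m$ depending on $p$, set
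\[
S^\bullet=[\mathrm{pr}_\m\circ\ad\,w,S]+dS([p,w]).
\]
For $Z\in\m$ put $W=J\Psi Z$, $P=\Psi^\bullet Z$, and
\begin{equation}\label{kappa}
\kappa_\phi(p,Z)=\tfrac12\la\Psi^{\bullet\bullet}Z,Z\ra+\la\Psi W-P,W\ra .
\end{equation}
This is a cubic form in the $4$-jet of $\phi$. Fourth derivatives enter only through the term $\frac12d^4\phi([p,w],[p,w],Z,Z)$. Finally, let $\D(\phi)$ be the compact set of orthonormal pairs $(p,Z)$ in $\m$ with
\[
[p,Z]=0\quad\mbox{and}\quad[w,Z]_\h=0 .
\]

\begin{theorem}\label{crit}
If $\kappa_\phi>0$ on $\D(\phi)$, then $\frac12|p|^2+\varepsilon\phi$ defines a metric of positive flag curvature for all sufficiently small $\varepsilon>0$.
\end{theorem}

\begin{proof}
Put $B=[p,Z]$ and $a=[w,Z]_\h=[p,\Psi Z]_\h$. Since $u=p+\varepsilon w$ and $\dot p=\varepsilon[p,w]$, we have $S'=[J,S]+\varepsilon S^\bullet$. Hence
\begin{gather*}
b:=A'Z=\varepsilon(W-\Psi B_\m)+\varepsilon^2P,\qquad
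d:=AJAZ=B_\m+\varepsilon(W+\Psi B_\m)+\varepsilon^2\Psi W,\\
A''=\varepsilon[J,[J,\Psi]]+\varepsilon^2\big([J^\bullet,\Psi]+2[J,\Psi^\bullet]\big)+\varepsilon^3\Psi^{\bullet\bullet}.
\end{gather*}
The Jacobi identity gives $J^\bullet Z=[p,a]-[w,B_\h]$, so $\frac12\la[J^\bullet,\Psi]Z,Z\ra=|a|^2+O(|B|)$. Modulo $O(\varepsilon|B|^2+\varepsilon^2|B|+\varepsilon^3|a|+\varepsilon^4)$, the terms in Theorem \ref{formula} are therefore
\begin{align*}
\tfrac12\la A''Z,Z\ra&\equiv-\varepsilon\la B_\m,W\ra+\varepsilon^2|a|^2+\tfrac12\varepsilon^3\la\Psi^{\bullet\bullet}Z,Z\ra,\\
\tfrac14\la M(d-b),d+3b\ra&\equiv\tfrac14|B_\m|^2+\varepsilon\la B_\m,W\ra+\varepsilon^3\la\Psi W-P,W\ra,\\
\la[u,AZ]_\h,[u,Z]_\h\ra&\equiv|B_\h|^2+3\varepsilon\la B_\h,a\ra+2\varepsilon^2|a|^2 .
\end{align*}
The form $x^2+3xy+3y^2$ is positive definite. So there are constants $c,C>0$ such that, for small $\varepsilon$ and all orthonormal pairs,
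\[
\mathcal K\geq c(|B|^2+\varepsilon^2|a|^2)+\varepsilon^3\kappa_\phi-C\varepsilon^4 .
\]
By compactness, $\kappa_\phi+\Lambda(|B|^2+|a|^2)\geq\delta$ for some $\Lambda,\delta>0$. Thus $\mathcal K\geq\delta\varepsilon^3-C\varepsilon^4>0$ for small $\varepsilon>0$.
\end{proof}

\subsection{Evaluation of $\kappa$}

Let $(p,Z)\in\D(\phi)$, and extend $\phi$ to be constant in the directions of $\h$. Then
\begin{equation}\label{WP}
W=[p,\Psi Z],\qquad P=[w,\Psi Z]_\m-\Psi[w,Z]+d\Psi([p,w])Z .
\end{equation}
Let $k(\sigma)$ solve $k^{-1}\dot k=\nabla\phi(\Ad(k)^{-1}p)$ with $k(0)=e$. Since $[w,Z]\in\m$, the curve $(\Ad(k)^{-1}Z)_\m$ agrees to second order with the solution of $\dot Z+[k^{-1}\dot k,Z]_\m=0$. So $\la\Psi^{\bullet\bullet}Z,Z\ra=\partial_\rho^2\partial_\sigma^2\,\phi(\Ad(k)^{-1}(p+\rho Z))$ at $\rho=\sigma=0$. Differentiating in $\sigma$, we obtain
\begin{equation}\label{second}
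\begin{gathered}
\la\Psi^{\bullet\bullet}Z,Z\ra=\tfrac{d^2}{d\rho^2}\big|_{0}E(p+\rho Z),\quad\mbox{where}\\
E(r)=\la\mathrm{Hess}\,\phi(r)[w,r]+[\nabla\phi(r),w],[w,r]\ra-\la\Psi[p,w],[r,\nabla\phi(r)]\ra .
\end{gathered}
\end{equation}
For quadratic $\phi$, with $U=[\Psi p,Z]$, this gives (compare \cite{HT,ST})
\begin{equation}\label{quad}
\begin{aligned}
\kappa_\phi={}&\la\Psi U,U\ra+\la\Psi U,W\ra+\la\Psi W,W\ra\\
&-\la[\Psi p,\Psi Z],U+W\ra+\la\Psi[p,\Psi p],[\Psi Z,Z]\ra .
\end{aligned}
\end{equation}
In this case the metric is Riemannian and $\mathcal K=\varepsilon^3\kappa_\phi+O(\varepsilon^4)$. Hence (\ref{quad}) may be evaluated on any basis of the plane, and it then equals $|p\wedge Z|^2$ times its value on an orthonormal basis.

\begin{lemma}\label{var}
Let $\phi_0$ be a quadratic perturbation whose Hessian $\Psi_0$ preserves an abelian plane $\fa\subset\m$. Let $\psi$ be a perturbation, and $(p,Z)\in\D(\psi)$ a basis of $\fa$. For $r,r'\in\fa$ put $\B_{r,r'}(x,y)=\la\Psi_0[x,r]-[x,\Psi_0r],[y,r']\ra$. Let $V,\dot V,\ddot V$ be the value and the derivatives of $\nabla\psi(p+\rho Z)$ at $\rho=0$. Then $\kappa_{\phi_0+c\psi}=c^2Q+c^3\kappa_\psi$ at $(p,Z)$, where
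\[
Q=\B_{Z,Z}(V,V)-\B_{p,Z}(V,\dot V)-\B_{Z,p}(V,\dot V)+\B_{p,p}(\dot V,\dot V)-\tfrac12\B_{p,p}(V,\ddot V).
\]
\end{lemma}

\begin{proof}
On $\fa$ the gradient of $\phi_0+c\psi$ is $\Psi_0r+cV_r$, where $V_r=\nabla\psi(r)$. Thus $[w,r]=c[V,r]$. The operators $\ad\,r$, $r\in\fa$, are skew and commute, so (\ref{WP}) and (\ref{second}) yield
\begin{gather*}
E(r)=c^2\big(\B_{r,r}(V,V)-\B_{p,r}(V,V_r)\big)+O(c^3),\qquad W=-c[\dot V,p],\\
P=c\big([V,\Psi_0Z]-\Psi_0[V,Z]-[\dot V,\Psi_0p]\big)_\m+O(c^2).
\end{gather*}
Substitute these in (\ref{kappa}), and recall that $\kappa$ is a cubic form.
\end{proof}

One special case will be used twice. Suppose that $V_r=\omega(r)e$ for a fixed vector $e$, and that $\B_{r,r}(e,e)=\lambda(r_2^2-r_1^2)$ in orthonormal coordinates on $\fa$. Write $p=(\sin\theta,\cos\theta)$, and regard $\omega$ as a function of $\theta$. By homogeneity $\ddot\omega=\omega_{\theta\theta}+\omega$, and we get
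\begin{equation}\label{Q}
Q/\lambda=\big(\omega_\theta^2-\tfrac12\omega\omega_{\theta\theta}-\tfrac32\omega^2\big)\cos2\theta+2\omega\omega_\theta\sin2\theta .
\end{equation}
Where $\omega\neq0$, the right side equals $\frac12\omega^3(f_{\theta\theta}+f)$ with $f=\cos2\theta/\omega$.

\section{Proof of Theorem \ref{thm1}}

\subsection{The perturbation}

Let $M$ be $S^n$ or $\mathbb F\mathrm P^n$, where $\mathbb F=\R,\mathbb C,\mathbb H$, or $\mathbb F=\mathbb O$ and $n=2$. For $S^n$ we take $\mathbb F=\R$. The space $\m$ consists of the skew-Hermitian matrices
\[
p=\begin{pmatrix}-t&-\bar z&-x^*\\ z&t&-y^*\\ x&y&0\end{pmatrix},\qquad z=s+\nu,\quad s\in\R,\quad t,\nu\in\mathrm{Im}\,\mathbb F,\quad x,y\in\mathbb F^{n-1},
\]
with $|p|^2=|t|^2+|z|^2+|x|^2+|y|^2$. The group $H$ is the stabilizer in $K$ of the vector $e$ with $z=1$ and $t=x=y=0$. It preserves each of the five summands $s,t,\nu,x,y$. For $\mathbb F=\mathbb O$ we use the model of $\mathfrak f_4$ as the sum of $\g_2$ and the traceless skew-Hermitian matrices \cite[Section 4.2]{Ba}. There $H=\Spin(7)$ acts on $t,\nu$ by the vector representation and on $x,y$ by the spin representation.

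In all cases, the off-diagonal entries of a bracket are those of the matrix commutator, and the bracket of two different summands among $t,z,x,y$ is off-diagonal. The operator $\ad\,e$ exchanges the summands $x$ and $y$ isometrically, and it exchanges $t$ and $\nu$, doubling lengths.

For small $\delta>0$ and much smaller $c>0$ we take
\begin{equation}\label{phi}
\begin{gathered}
\phi=\phi_0+c\psi,\qquad \phi_0=s^2-\tfrac12|t|^2+\tfrac\delta2\big(|x|^2-|y|^2-|\nu|^2\big),\\
\psi=\frac{s}{|p|}\big(3|x|^2+3|\nu|^2-|y|^2-|t|^2\big).
\end{gathered}
\end{equation}

\begin{lemma}\label{types}
Every pair in $\D(\phi)$ spans an abelian plane on which each of the projections $t,z,x,y$ has real rank at most one. Every such plane is of one of the following types.
\begin{description}
\item{\rm (I)} It is spanned by a vector of the summand $x$ and a vector of the summand $y$.
\item{\rm (II)} It is spanned by $T+N$ and $\lambda(T-N)+X$, with $\lambda\in\R$. Here $T$ and $N$ are commuting unit vectors of the summands $t$ and $\nu$, and $X=(x,y)$ satisfies $|x|=|y|$ and $[T+N,X]=0$.
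\item{\rm (III)} It has a basis $p,Z$ with $|p|^2=|Z|^2=3$, where $p$ has $t=0$, $z=z_0$, and $Z$ has $t=t_0$, $z=0$. Here $|t_0|=|z_0|=1$ and $z_0\in\R+\R t_0$.
\end{description}
\end{lemma}

\begin{proof}
Mark the components of $Z$ by primes. Let $h_t,h_\nu,h_x,h_y$ be the $\h$-components of the brackets $[t,t']$, $[\nu,\nu']$, $[x,x']$, $[y,y']$ in $\g$. Brackets of different summands have no $\h$-component, because the summands are $H$-invariant and orthogonal. We have $w=\lambda_se+\lambda_tt+\lambda_\nu\nu+\lambda_xx+\lambda_yy$, where $(\lambda_t,\lambda_\nu,\lambda_x,\lambda_y)=(-1,-\delta,\delta,-\delta)+O(c)$. So on $\D(\phi)$
\[
h_t+h_\nu+h_x+h_y=0,\qquad \lambda_th_t+\lambda_\nu h_\nu+\lambda_xh_x+\lambda_yh_y=0 .
\]
Since $\lambda_x\neq\lambda_y$, the element $h_x$ is a linear combination of $h_t$ and $h_\nu$.

If $\mathbb F\neq\mathbb O$, it follows that the lower right block $x'x^*-xx'^*$ of $h_x$ vanishes. Hence $x,x'$ are dependent over $\R$. If $\mathbb F=\mathbb O$, then $h_t,h_\nu\in\so(7)$ have rank at most $2$, so $h_x$ has rank at most $4$. Suppose $x,x'$ were independent. Then $h_x\neq0$, because $\Spin(7)$ is transitive on $S^7$. Moreover $h_x$ is fixed by the stabilizer $\SU(3)$ of $x,x'$, so it has rank $6$, a contradiction. Thus $x,x'$ are dependent in all cases, and so are $y,y'$.

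Since $\lambda_t\neq\lambda_\nu$, we now get $h_t=h_\nu=0$. So $t,t'$ are dependent, and so are $\nu,\nu'$. The $t$-component of $[p,Z]$ is then $[e,s\nu'-s'\nu]$, whence $z,z'$ are dependent. This proves the first assertion.

On such a plane write $t=\tau t_0$, $z=\zeta z_0$, $x=\xi x_0$, $y=\eta y_0$, with real linear forms $\tau,\zeta,\xi,\eta$. Each of $t_0,z_0,x_0,y_0$ is a unit vector, or zero if its form vanishes. Using $H$, we may assume that $y_0$ has real entries. The off-diagonal entries of $[p,Z]=0$ read
\begin{gather}
(\xi\wedge\tau)\,x_0t_0=(\eta\wedge\zeta)\,y_0z_0,\qquad(\xi\wedge\zeta)\,x_0\bar z_0=(\eta\wedge\tau)\,y_0t_0,\label{E12}\\
(\tau\wedge\zeta)(t_0z_0+z_0t_0)=-(\xi\wedge\eta)\,y_0^*x_0.\label{E3}
\end{gather}

If $\xi=\eta=0$, then $t_0$ and $z_0$ anticommute, and we have type (II) with $X=0$. If $\xi\wedge\eta=0$ but $(\xi,\eta)\neq0$, choose the basis so that $p$ has $x=y=0$. Then (\ref{E12}) says $x't=y'z$ and $x'\bar z=y't$. This gives $|t|=|z|$ and $|x'|=|y'|$, and after eliminating $x'$ it gives $tz=-zt$. Again we have type (II).

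Let $\xi\wedge\eta\neq0$. If $\tau=\zeta=0$ we have type (I). Otherwise one of the equations (\ref{E12}) is nontrivial, so $x_0=y_0q$ with $|q|=1$. By (\ref{E3}), $\tau\wedge\zeta\neq0$ and $q\in\R+\R t_0$. Then $z_0\in\R+\R t_0$ by (\ref{E12}). In the basis dual to $\zeta,\tau$ the equations become $y'=-xt_0\bar z_0$, $x'=-yt_0z_0$ and $|x|^2+|y|^2=2$. This is type (III).
\end{proof}

\subsection{Positivity of $\kappa$}

On all the planes of Lemma \ref{types} the condition $[w,Z]_\h=0$ holds for all values of $\delta$ and $c$. So the formulas of Subsection 3.3 apply to them.

(1)\quad {\it Type} (III). First take $\delta=c=0$. Write $p=se+\mu N+p_1$ and $Z=T+Z_1$. Here $p_1,Z_1$ lie in the summands $x,y$, the vector $T$ has $t=t_0$, and $[e,T]=2N$, $[T,N]=2e$, $s^2+\mu^2=1$. Then $\Psi p=2se$ and $\Psi Z=-T$, so
\[
U=4sN+2s[e,Z_1],\qquad W=-2sN+2\mu e+[T,p_1],\qquad[\Psi p,\Psi Z]=-4sN .
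\]
Since $\Psi U=0$ and $\Psi[\Psi Z,Z]=0$, formula (\ref{quad}) gives $8\mu^2+8s^2=8$. Thus $\kappa\geq8/9$ on orthonormal bases of all planes of type (III). Fix $\delta\in(0,1)$ so small that $\kappa_{\phi_0}\geq1/2$ on them. Then $\kappa_\phi>0$ on them for small $c$.

(2)\quad {\it Type} (I), {\it and type} (II) {\it with $X=0$}. These planes are preserved by $\Psi_0$. Let $r_1$ be the coordinate in the summand $x$ or $\nu$, and $r_2$ the coordinate in $y$ or $t$. Then $\B_{r,r}(e,e)=\lambda(r_2^2-r_1^2)$, with $\lambda=2\delta$ for type (I) and $\lambda=4(1-\delta)$ for type (II). On the unit circle of the plane, $\nabla\psi=\omega e$ with $\omega=3r_1^2-r_2^2=1-2\cos2\theta$. By (\ref{Q}),
\[
Q/\lambda=8-6\cos^22\theta+\tfrac12\cos6\theta\geq\tfrac32 .
\]
So $\kappa_\phi>0$ on these planes for small $c>0$, by Lemma \ref{var}.

(3)\quad {\it Type} (II) {\it in general}. This occurs only for $\mathbb F=\mathbb H,\mathbb O$. We first evaluate (\ref{quad}) for $\phi_0$, with $p=T+N$ and $Z=\lambda(T-N)+X$. The involution $\sigma(x,y)=(x,-y)$ commutes with $\ad\,T$ and anticommutes with $\ad\,N$. Put $Y=[T,X]=-[N,X]$. Then $|Y|=|X|$, $\la\sigma Y,Y\ra=0$, $[p,\Psi_0p]=0$, and
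\[
U=(\delta-1)Y,\qquad W=2\delta\sigma Y,\qquad[\Psi_0p,\Psi_0Z]=-\delta(1+\delta)\sigma Y .
\]
Hence (\ref{quad}) equals $2\delta^2(\delta-1)|X|^2+2\delta^2(1+\delta)|X|^2=4\delta^3|X|^2$.

Now let $|X|=1$ and $|\mu|\leq\pi/2$. Let $k_c(\mu,\theta)$ be the value of $\kappa_\phi$ on the orthonormal pair
\[
(T+N)/\sqrt2,\qquad \cos\mu\,(T-N)/\sqrt2+\sin\mu\,X,
\]
rotated through the angle $\theta$. We have shown that $k_0=2\delta^3\sin^2\mu$. Some element of $H$ changes the signs of $x,y$ and fixes $t,z$, so the smooth function $k_c$ is even in $\mu$. Consequently
\[
k_c(\mu,\theta)=k_c(0,\theta)+2\delta^3\sin^2\mu+O(c\mu^2),
\]
uniformly in $T,N,X,\theta$. For small $c>0$ this is positive, because $k_c(0,\theta)>0$ by (2).

Thus $\kappa_\phi>0$ on $\D(\phi)$, and Theorem \ref{thm1} follows from Theorem \ref{crit}.

\section{Proof of Theorem \ref{thm2}}

Let $\g=\fk+\fp$ be a symmetric decomposition with $\h\subset\fk$. Call an abelian plane $\fa\subset\fp$ with basis $p,Z$ {\it rigid} if the equation $[X,Z]=[X',p]$, with $X,X'\in\fk\cap\m$, forces $X=X'=0$.

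\begin{lemma}\label{sym}
\begin{description}
\item{\rm (1)} For $\phi=\frac12|p_\fk|^2$ we have $\kappa_\phi=|[p_\fk,Z_\fk]|^2$ on $\D(\phi)$.
\item{\rm (2)} All abelian planes of $\m$ near a rigid plane lie in $\fp$ and are rigid.
\item{\rm (3)} For any perturbation $\phi$, an orthonormal basis of a rigid plane $\fa$ belongs to $\D(\phi)$ if and only if $[w_\fp,\fa]=0$.
\end{description}
\end{lemma}

\begin{proof}
(1) The $\fk$-components of $U$ and $W$ both equal $[p_\fk,Z_\fk]\in\m$, and $[p,\Psi p]\in\fp$. Now use (\ref{quad}).

(2) The $\fp$-component of $[p,Z]=0$ is $[p_\fk,Z_\fp]=[Z_\fk,p_\fp]$, and injectivity of a linear map is an open condition.

(3) Put $X=[w_\fp,p]$ and $X'=[w_\fp,Z]$. Then $X_\h=0$, $X'_\h=[w,Z]_\h$ and $[X,Z]=[X',p]$.
\end{proof}

\subsection{The quotients of $\mathrm G_2$}

Let $\fk=\so(4)=\h\oplus\fl$, where $\h$ is either of the two simple ideals. The group $\SU(2)_{\rm long}$ acts on $\fp$ as on $\mathbb C^2\oplus\mathbb C^2$, and $\SU(2)_{\rm short}$ acts as on $\mathrm{Sym}^3\mathbb C^2$. In particular, the nonzero elements of $\fl$ act invertibly on $\fp$.

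Every abelian plane $\fa\subset\fp$ is rigid. Indeed, $\fk$ is the sum of six restricted root lines $\fk_\alpha$. The finite centralizer of $\fa$ in $\SO(4)$ has the isotypic components $\fk_\alpha+\fk_\beta$ with $\alpha\perp\beta$, and $\fl$ splits accordingly. As $\fk_\alpha$ commutes with $\ker\alpha\subset\fa$, the space $\fl\cap(\fk_\alpha+\fk_\beta)$ contains neither axis. The equation $[X,Z]=[X',p]$ makes $(X_\alpha,X'_\alpha)$ proportional to $(\alpha(p),\alpha(Z))$, and likewise for $\beta$. Since $(X_\beta,X'_\beta)$ is a nonzero multiple of $(X_\alpha,X'_\alpha)$ and $\alpha,\beta$ are independent, both vanish.

Take $\phi_0=\frac12|p_\fl|^2$. Suppose $[p,Z]=0=[p_\fl,Z_\fl]$. After a change of basis $Z_\fl=0$, so $[p_\fl,Z]=0$ and $p_\fl=0$. By Lemma \ref{sym}, the commuting orthonormal pairs not contained in $\fp$ form a compact set, on which $\phi_0$ satisfies the hypothesis of Theorem \ref{crit}. This remains true for $\phi_0+c\psi$ with $c$ small. So only pairs in $\fp$ need attention.

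Let $f$ be a smooth $H$-invariant function on the unit sphere $S^7\subset\fp$. Extend it to a perturbation which is even in the $\fl$-component. Let $\omega\in\fl$, and put $\psi=f+\la\omega,p\ra|p|$. By Lemma \ref{sym}, an orthonormal basis $(p,Z)$ of $\fa$ belongs to $\D(\phi_0+c\psi)$ exactly when $\nabla f(p)\in\fa$. For $X\in\fl$ let $Xf$ be the derivative of $f$ along the vector field $r\mapsto[X,r]$. At such a pair $Xf(p)=0$, and Lemma \ref{var} gives
\[
\kappa_{\phi_0+c\psi}=c^2\big|[\dot V,p]_\fl\big|^2+c^3\kappa_\psi,\qquad\la[\dot V,p],X\ra=-Z(Xf).
\]
It therefore suffices to arrange that $\kappa_\psi>0$ at every commuting orthonormal pair in $\fp$ satisfying
\begin{equation}\label{bad}
\nabla f(p)\in\fa\quad\mbox{and}\quad Z(Xf)=0\ \mbox{ for all }X\in\fl .
\end{equation}

Consider the open set of $S^7$ on which $H$ acts freely. Its quotient is a $4$-manifold, on which the $\SO(4)$-orbits have dimension $3$ at regular points and $2$ at singular points. Thus (\ref{bad}) imposes at least $6$, respectively $4$, independent linear conditions on the $2$-jet of $f$. Modulo $H$, the commuting orthonormal pairs with $p$ regular form a manifold of dimension $4$, and those with $p$ singular form one of dimension $3$. By Thom's transversality theorem, an arbitrarily small change of $f$ in the Whitney topology removes all solutions of (\ref{bad}) over this open set.

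For $H=\SU(2)_{\rm long}$ the action on $S^7$ is free. We take $\omega=0$. Since the center of $H$ acts on $\fp$ by $\pm1$ and trivially on $\fl$, the function $\phi_0+c\psi$ is even. This proves item 1 of Theorem \ref{thm2}.

For $H=\SU(2)_{\rm short}$ the action is free outside one singular $\SO(4)$-orbit $\Sigma$, along which the isotropy group is $\mathbb Z_3$. Start with an $f$ which induces a Morse function on the closed surface $\Sigma/H$. If (\ref{bad}) holds and $p\in\Sigma$, then $p$ lies on one of the finitely many critical $H$-orbits, $Z$ is normal to $\Sigma$, and $[p,\nabla\psi]=[p,\omega]$ is tangent to $\Sigma$. Choose $\omega$ so that on each critical orbit the component $n$ of $[p,\omega]$ normal to that orbit is nonzero.

Near each critical orbit add $\Lambda d_1^2d_2^2$ to $f$, where $d_1$ and $d_2$ are the distances to the orbit and to $\Sigma$. This changes neither $f|_\Sigma$ nor the $3$-jet of $f$ at $p$, and it adds $2\Lambda|n|^2$ to $\kappa_\psi(p,Z)$. For large $\Lambda$ we get $\kappa_\psi>0$ at all solutions of (\ref{bad}) over $\Sigma$. Finally, apply the transversality argument on $S^7\backslash\Sigma$, with a change of $f$ that vanishes to infinite order along $\Sigma$. This proves item 2.

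\subsection{The quotient of $\SU(4)$}

Let $\fk=\mathfrak s(\mathfrak u(2)\oplus\mathfrak u(2))$. An element of $\m$ has diagonal $it\,\diag(1,1,-2,0)$, a vanishing $(1,2)$-entry, a $(3,4)$-entry $b$, and an upper right $2\times2$ block with columns $x,y$. These blocks form $\fp$. The element $\diag(zA,z,\bar z^3)$ sends $(t,b,x,y)$ to $(t,z^4b,Ax,z^4Ay)$.

Suppose first that $F$ is reversible. Then $\mathcal H$ is invariant under the reflection in $\fp$. So at a point of $\fp$ we have $u\in\fp$ and $A\fp=\fp$. Let $p\in\fp$ be the identity block. Then $[p,\fp]$ consists of the matrices $\diag(X,-X)$ with $X\in\mathfrak u(2)$, so $[p,\fp]\cap\m=0$. By (\ref{inv}), $[p,u]=0$, and therefore $g(t)=\exp(tu)$. Choose a nonzero $Z\perp p$ in an abelian plane of $\fp$ containing $p$ and $u$. Then $Z(t)=Z$, and (\ref{inv}) gives $[p,AZ]\in[p,\fp]\cap\m=0$. By Lemma \ref{obs}, $F$ is not positively curved.

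We construct an irreversible metric in three steps.

(1)\quad Let $\fk_0=\mathfrak s(\mathfrak u(3)\oplus\mathfrak u(1))$ and $\phi_0=\frac12|p_{\fk_0}|^2$. Let $\fa_0\subset\fp$ be the plane of real diagonal blocks, with the basis $X=\diag(1,0)$, $Y=\diag(0,1)$.

Suppose $[p,Z]=0=[p_{\fk_0},Z_{\fk_0}]$. Neither $\fk_0\cap\m$ nor $\fk_0^\perp=\mathbb C^3$ contains an abelian plane, since the normal metrics on $\SU(3)/\SU(2)$ and $\mathbb C\mathrm P^3$ are positively curved. So the plane of $p,Z$ is spanned by a matrix $(t,x)\in\su(3)$ and a vector $(y,b)$ in its kernel. The determinant of this matrix is a nonzero multiple of $t(2t^2+|x|^2)$. Hence $t=0$, $b=0$ and $x^*y=0$, and the plane is $H$-conjugate to $\fa_0$. By Lemma \ref{sym}(1), $\phi_0$ satisfies the hypothesis of Theorem \ref{crit} on all other abelian planes.

The plane $\fa_0$ is rigid for $\fk$: the maps $\ad\,X$ and $\ad\,Y$ are injective on $\fk\cap\m$, with images in different rows of the block. Moreover, the vectors of $\m$ which commute with $X$ and are orthogonal to it are the complex multiples of $Y$. So every abelian plane through a point near $X$ is close to an $H$-conjugate of $\fa_0$, and hence lies in $\fp$.

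Let $\zeta$ be a cutoff function of $|x|^2/|p|^2$, equal to $1$ near $1$ and supported very close to $1$. Let $\eta$ be a cutoff function of $|\det(x,y)|^2/|p|^4$, equal to $1$ near $0$ and with much smaller support. Put
\begin{gather*}
\phi=\phi_0+\Lambda\zeta|b|^2+c_1\psi_1+c_2\psi_2,\\
\psi_1=\frac{\zeta\eta}{|p|^2}\,\mathrm{Re}\big(\overline{x^*y}\,\det(x,y)\big),\qquad
\psi_2=\frac{\chi(|x|^2/|p|^2)}{|p|}\,\mathrm{Re}\big(\bar b\det(x,y)\big),
\end{gather*}
where $\Lambda$ is large and the smooth function $\chi$ will be chosen below. For small $c_1,c_2$, we only have to consider the pairs
\[
p=\diag(\sin\theta,\cos\theta)\,S,\qquad Z=\pm\diag(\cos\theta,-\sin\theta)\,S,
\]
with $0\leq\theta\leq\pi/2$ and $S\in\SU(2)$ near the identity. Such a pair lies in $\D(\phi)$ exactly when $w_\fp\in\fa_0S$. This condition does not involve $\Lambda$ or $c_2$.

(2)\quad Let $c_2=0$ and $c_1>0$. Write $(u_1,u_2)$ for the first row of $S$, and put $\sigma_3=|u_1|^2-|u_2|^2$, $\sigma_1+i\sigma_2=2\bar u_1u_2$. Then
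\begin{equation}\label{restr}
\phi(p)=\tfrac14-\tfrac14\cos2\theta\,\big(\sigma_3+c_1j(\theta)\sigma_1\big),
\end{equation}
where $j$ is supported near $\pi/2$, and $j=\sin2\theta$ on a neighborhood of some interval $[\theta_0,\pi/2]$.

Consider a pair in $\D(\phi)$. If $\theta\notin\mathrm{supp}\,j$, then $\Psi_0$ preserves its plane, which is thus $\fa_0$ up to $H$, and $\kappa_\phi=0$. If $\theta\in\mathrm{supp}\,j$, then $S$ is a critical point of (\ref{restr}). So $\sigma_2=0$ and $\sigma_1=c_1j(\theta)\sigma_3$, and using $H$ we may take $S$ real. Since $w\in\fa_0S$, formulas (\ref{WP}) and (\ref{second}) give
\[
\kappa_\phi=\la\Psi W,W\ra-\la[w,\Psi Z],W\ra .
\]
The function $\phi$ is invariant under complex conjugation and under the reflection in $\fp$, so $\Psi Z$ is a real block. Hence $W$ is a multiple of the unit vector $C$ with $b=1$. On real blocks $\ad\,p$ has kernel $\fa_0S$, and $\theta$ stays away from $\pi/4$. Therefore $|[w,\Psi Z]|\leq\Lambda_0|W|$, with $\Lambda_0$ independent of $\Lambda$ and of small $c_1$. Also $\la\Psi C,C\ra=2\Lambda+O(c_1)$. Fix $\Lambda>\Lambda_0+1$. Then $\kappa_\phi\geq|W|^2$.

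The number $\la W,C\ra$ is the derivative of $\la\nabla\phi(r),[C,r]\ra$ in the direction $Z$. By (\ref{restr}) it equals $\pm\frac12c_1\sigma_3\cos2\theta\,j_\theta(\theta)$. We conclude that $\kappa_\phi\geq0$ on $\D(\phi)$, with strict inequality for $\theta\geq\theta_0$.

(3)\quad The reflection in $\fp$ is the composite of $p\mapsto-p$ and an element of $H$, so it preserves $\kappa$. It changes the sign of $\psi_2$ and preserves the other terms of $\phi$. Thus, on the pairs above,
\[
\kappa_\phi=\kappa_\phi|_{c_2=0}+c_2^2\,Q(c_1,\theta),
\]
with $Q$ continuous. For $c_1=0$ the plane is $\fa_0$, and the vectors $[w,r]$ and $W$ lie in $\fp$. Formulas (\ref{WP}) and (\ref{second}) then involve only the restriction of $\nabla\phi$ to $\fp$, to which $\zeta|b|^2$ does not contribute. So $Q(0,\theta)$ is given by (\ref{Q}), with $e=C$, $\lambda=1$ and $\omega=\sin\theta\cos\theta\,\chi(\sin^2\theta)$. Choose $\chi$ so that
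\[
\omega=\sin\theta\,\frac{1+\sqrt2\cos\theta}{\sqrt2+\cos\theta}
\]
on a neighborhood of $[0,\theta_0]$. Then $\cos2\theta/\omega=\cot\theta-\sqrt2\sin\theta$, and
\[
Q(0,\theta)=\tfrac12\Big(\frac{1+\sqrt2\cos\theta}{\sqrt2+\cos\theta}\Big)^3(2+\sin^2\theta)\cos\theta>0\qquad(0\leq\theta\leq\theta_0).
\]
Take $c_1>0$ so small that $Q(c_1,\theta)>0$ on $[0,\theta_0]$, and then take $c_2>0$ small. By (2), $\kappa_\phi>0$ on $\D(\phi)$. Theorem \ref{crit} completes the proof of Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm3}}

The converse statement follows from Theorems \ref{thm1} and \ref{thm2}. So let $G/H$ be positively curved.

\subsection{Restrictions on the roots}

By the rank equality, $\g$ has a Cartan subalgebra $\ft=(\ft\cap\h)\oplus\R v$ with $0\neq v\in\m$. Let $T_H$ be the maximal torus of $H$ with Lie algebra $\ft\cap\h$. Let $\Delta\subset\ft$ and $\Delta_\h\subset\ft\cap\h$ be the root systems of $\g$ and $\h$. Write $\g_\alpha$ for the root plane of $\pm\alpha$, and $\bar\alpha$ for the projection of $\alpha$ to $\ft\cap\h$. Put
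\[
\Delta_0=\{\alpha\in\Delta:\alpha\perp v\},\qquad\Delta_\m=\{\alpha\in\Delta:\bar\alpha\notin\Delta_\h\}.
\]
Then $\g_\alpha\subset\m$ for $\alpha\in\Delta_\m$. Call $\alpha$ {\it paired} if $\alpha+cv\in\Delta$ for some $c\neq0$. The next lemma is in the spirit of \cite[Section 5]{XDHH} and of the key lemmas of \cite{XD}. It does not require reversibility.

\begin{lemma}\label{roots}
\begin{description}
\item{\rm (1)} An unpaired root outside $\Delta_0$ lies in $\Delta_\m$. If exactly two roots have a given projection, and their difference is a root, then both lie in $\Delta_\m$.
\item{\rm (2)} If $\beta\in\Delta_0$ is unpaired, then $\g_\beta\subset\h$.
\item{\rm (3)} Let $\alpha,\beta\in\Delta_\m$ be strongly orthogonal. Then there is a root
\[
\gamma=\beta+k\alpha+cv,\qquad k\in\mathbb Z,\quad c\neq0,
\]
such that $\gamma\notin\Delta_\m$ or $\gamma$ is not strongly orthogonal to $\alpha$.
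\end{description}
\end{lemma}

\begin{proof}
(1) A complex root vector $E$ of $\h$ is a combination of root vectors $E_\alpha$ with a common projection, and $[E,\bar E]$ lies in the complexification of $\ft\cap\h$. If only one $E_\alpha$ occurs, then $\alpha\in\Delta_0$. If exactly two occur, their roots cannot differ by a root. Finally, if $\alpha\in\Delta_0$ and $\alpha+cv$ is a root, then so is $\alpha-cv$, and at least three roots have this projection.

(2) Otherwise $\g_\beta\subset\m$ is an isotypic component of $T_H$ in $\g$, and it commutes with $v$. Along the geodesic with $p(0)=v$, it is preserved by $\Ad(g(t))$ and by $A$. Lemma \ref{obs}, with $Z\in\g_\beta$, gives a contradiction.

(3) Let $L\subset T_H$ be the kernel of the character $\bar\alpha$. Suppose no such $\gamma$ exists. Then $\bar\beta\notin\mathbb Z\bar\alpha$, since otherwise $\gamma=\alpha$ would do. The $L$-isotypic component of $\g$ containing $\g_\beta$ is the sum of the $\g_\gamma$ with $\bar\gamma\in\bar\beta+\mathbb Z\bar\alpha$. It lies in $\m$ and commutes with $\g_\alpha$. Now argue as in (2), with $p(0)\in\g_\alpha$.
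\end{proof}

We call $\gamma$ a {\it witness} for the ordered pair $(\alpha,\beta)$.

\subsection{The case that $\g$ is not simple}

Since $\h$ contains no ideal of $\g$, Lemma \ref{roots}(2) shows that $v$ has a nonzero component $v_i$ in each simple ideal $\g_i$. It also has a nonzero component in the center, if there is one, and the center has dimension at most $1$. A root of $\g_i$ can be paired only if $\g=\g_1\oplus\g_2$ and the root is parallel to $v_i$.

If the center is nonzero, there are no witnesses. So there is only one simple ideal, and $\h+\R v$ satisfies Condition (A). Wallach's list leaves the spheres with $G=\mathrm U(n)$ or $\Sp(n)\mathrm U(1)$, and the $\mathrm U(3)$-homogeneous Aloff--Wallach spaces.

Suppose $\g$ is semisimple with at least three simple ideals. Take $\alpha,\beta\notin\Delta_0$ in the first two. A witness would be a multiple of $v_3$, hence in $\Delta_\m$ and strongly orthogonal to $\alpha$. This is impossible.

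Let $\g=\su(2)\oplus\su(2)$. Either $\h$ is diagonal and $G/H=S^3$, or $\h$ is a line. In the second case the witnesses give $\bar\beta\in\mathbb Z\bar\alpha$ and $\bar\alpha\in\mathbb Z\bar\beta$, so $G/H=T^1S^3$.

Finally let $\g=\g_1\oplus\g_2$ with $\mathrm{rk}\,\g_2\geq2$. Suppose some root $\alpha$ of $\g_1$ lies in $\Delta_\m$. Let $\beta$ be any root of $\g_2$ which is neither parallel nor orthogonal to $v_2$. A witness for $(\alpha,\beta)$ must be $\beta+cv_2$. It is unpaired and not in $\Delta_\m$, so it is orthogonal to $v_2$ and shorter than $\beta$. Thus $\g_2$ has two root lengths, and each short root is parallel or orthogonal to $v_2$. This forces $\g_2=B_n$ and $v_2\in\R e_1$. A witness for $(e_1+e_2,e_1-e_2)$ is then the root $cv_1$ of $\g_1$, with $cv_2=-2e_1$. Since $2e_1$ is not a root, it is unpaired and lies in $\Delta_\m$, a contradiction.

So no root of $\g_1$ lies in $\Delta_\m$. Then $\g_1=\su(2)$, and $v_2$ is parallel to a root $\beta_0$. The projection to $\g_2$ maps $\h$ isomorphically onto the maximal rank subalgebra with roots $\Delta_0\cup\{\pm\beta_0\}$. This subalgebra satisfies Condition (A). Indeed, a witness for strongly orthogonal roots $\alpha,\beta$ outside it would be a root of $\g_1$, which gives the impossible relation $\beta+k\alpha=\pm\beta_0$. As $\Delta_0$ contains all roots of $\g_2$ orthogonal to $\beta_0$, Wallach's list leaves $(A_2,A_1+\R)$ and $(C_n,C_{n-1}+A_1)$. These give the Aloff--Wallach space $\SU(3)\SO(3)/\mathrm U(2)$ and the spheres with $G=\Sp(n)\Sp(1)$.

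\subsection{The classical algebras}

We use the standard coordinates $v=(v_1,v_2,\ldots)$, and normalize $v$ by scalars and automorphisms.

(1)\quad {\it Type $A_n$}. We begin with two remarks valid whenever all roots have the same length. In that case $\g_\beta\subset\h$ for all $\beta\in\Delta_0$, and at most two roots have the same projection.

Suppose $\alpha\neq\alpha'$ project to a root of $\h$. Their angle is not $\pi/3$, by Lemma \ref{roots}(1). It is not $2\pi/3$, since $2\bar\alpha=\alpha+\alpha'\in\Delta_0$ would be a root of $\h$. Hence:
\begin{quote}
either $v$ is a difference of two orthogonal roots, or $\Delta_\m=\Delta\backslash\Delta_0$.
\end{quote}
When $\Delta_\m=\Delta\backslash\Delta_0$, a witness $\gamma$ for $(\alpha,\beta)$ is not orthogonal to $\alpha$. For otherwise $\gamma\in\Delta_0$, and $\la\gamma,\gamma-\beta\ra=0$ gives $\gamma=\beta$.

Let $\g=A_n$, and assume first that $\Delta_\m\neq\Delta\backslash\Delta_0$. Then $v=(1,1,-1,-1,0,\ldots,0)$. For $n\geq5$ the pair $(e_1-e_5,e_2-e_6)$ has no witness. For $n=3,4$ we get $\h=\fsp(2)$ and $\fsp(2)\oplus\R$, that is, $S^5$ and the Berger space of dimension $13$.

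Now assume $\Delta_\m=\Delta\backslash\Delta_0$. If this set contains no orthogonal pair, then $n\leq2$ or $n$ coordinates of $v$ agree. We then get a sphere or an Aloff--Wallach space. Otherwise, let $\alpha=e_i-e_j$ and $\beta=e_l-e_m$ be any orthogonal pair in $\Delta_\m$. Outside the positions $i,j$, a witness is $0$ or $\pm e_a$. This has three consequences:
\begin{itemize}
\item $v_lv_m\leq0$;
\item if $v_lv_m\neq0$, then $|v_l/v_m|\in\{\frac12,1,2\}$;
\item at most one coordinate outside $i,j,l,m$ is nonzero, and if there is one, then $v_l=-v_m$.
\end{itemize}
Suppose two coordinates of the same sign were different. By the first statement, all the others would equal one number of the opposite sign. For $n\geq4$ this contradicts the third statement. For $n=3$ it contradicts the second, since no two distinct numbers among $\frac12,1,2$ have sum $2$. So $v$ takes one positive and one negative value.

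Let $r\geq r'$ be the numbers of positive and negative coordinates. If $r=1$, then $v$ is a root and $G/H=T^1\mathbb C\mathrm P^n$. If $r\geq2$ and some coordinate vanishes, apply the third statement with $v_l>0=v_m$. It forces $v=(1,1,-2,0)$, which is the space of Subsection 5.2. If no coordinate vanishes, then $r'\geq2$, and the third statement forces $v=(1,1,-1,-1)$. This gives $T^1S^5$.

(2)\quad {\it Types $B_n$, $n\geq3$, and $D_n$, $n\geq4$}. Write $\g=\so(N)$.

Suppose some $v_a=0$, and $v$ is not parallel to any $e_i$ or $e_i\pm e_j$. For $v_i\neq0$ the roots $e_i\pm e_a$ are unpaired. A witness for them has $cv_i\in\mathbb Z$, and $cv_j=\gamma_j=\pm1$ for every other nonzero $v_j$. As $i$ is arbitrary, all nonzero $|v_j|$ agree, and so there are at least three of them. Then $\gamma=\pm e_j\pm e_l$, $k=1$ and $cv_i=-2$, a contradiction.

Suppose no coordinate vanishes, so that we may take all of them positive. If $v_i\neq v_j$, let $\beta=e_i-e_j$, and let $\alpha$ be $e_l$ for $B_n$ or $e_l+e_m$ for $D_n$, with new indices $l,m$. Both roots are unpaired. One of $1+cv_i$, $-1+cv_j$ exceeds $1$ in absolute value, so there is no witness. Hence $v=(1,\ldots,1)$ and $\h\supset\su(n)$.

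For $B_3$ this gives $\h=\su(3)$ or $\g_2$, that is, $T^1S^7$ or $S^7$. For $D_4$, triality changes $v$ to $e_1$. In the other cases take $\alpha=e_1+e_2$, and $\beta=e_3$ for $B_n$ or $\beta=e_3+e_4$ for $D_n$. The only candidate for a witness is $\alpha+\beta-v$. If it is a root, it lies in $\Delta_\m$ and is strongly orthogonal to $\alpha$. So $\alpha\notin\Delta_\m$. This is possible only for $B_4$, and it gives $S^{15}=\Spin(9)/\Spin(7)$.

Let $v=e_1$. Then $\h$ is conjugate to $\so(2n-2)$ or $\so(2n-1)$. We get a sphere, the unit tangent bundle of a sphere, or $\SO(2n+1)/\SO(2n-2)$. In the last space, a component of the fixed point set of $\SO(2n-3)$ is the group $\SO(4)$. This violates the rank equality.

Let $v=e_1+e_2$. By Lemma \ref{roots}, $\h=\su(2)\oplus\so(N-4)$, where $\so(4)=\su(2)\oplus\su(2)'$. Let $f_1,\ldots,f_N$ be the standard basis of $\R^N$. Take $L=\SO(N-5)$, $p(0)=f_4\wedge f_5$ and $Z=f_1\wedge f_6$. Then $g(t)\in\SO(5)$, and $p(t)\in\su(2)'+\R^4\wedge f_5$ has rank $2$. Since nonzero elements of $\su(2)'$ have rank $4$, we get $p(t)\in\R^4\wedge f_5$. The vector $g(t)^{-1}f_1$ lies in the kernel of $p(t)$, so $Z(t)\in\R^4\wedge f_6\subset\m$. The operator $A$ commutes with $L$, so it preserves $\R^4\wedge\R^{N-5}$. This space is mapped by $\ad\,p(t)$ into $f_5\wedge\R^{N-5}\subset\h$. Lemma \ref{obs} excludes this case.

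(3)\quad {\it Type $C_n$, $n\geq2$}. Suppose $v$ has at least three nonzero coordinates. Among them choose distinct $i,j,l$ with $|v_j|$ minimal and $|v_l|$ maximal. The roots $2e_i,2e_j$ are unpaired. A witness for $(2e_i,2e_j)$ has $\gamma_l=cv_l\neq0$. If $|\gamma_l|=1$, then $\gamma_j=1$ and $|cv_j|=|cv_i|=1$. So $\gamma_i$ is odd, and $\gamma$ is not a root. If $\gamma=\pm2e_l$, then all nonzero $|v_a|$ agree, so $\gamma$ is unpaired and is not a witness. Hence $v=(v_1,v_2,0,\ldots,0)$ with $|v_1|\geq|v_2|$.

If $v_2=0$, Lemma \ref{roots} gives $\h=\fsp(n-1)$, a sphere. If $|v_1|=|v_2|$, it gives $\h=\fsp(1)\oplus\fsp(n-2)$ with $\fsp(1)$ diagonal in $\fsp(2)$, or $\h=\R\oplus\fsp(n-2)$. These are $T^1\mathbb H\mathrm P^{n-1}$ and the series in item 4.

Let $|v_1|>|v_2|>0$. For $n\geq3$, the roots $2e_2$ and $e_1+e_3$ are unpaired. A witness for $(2e_2,e_1+e_3)$ is $e_3\pm e_2$ or $e_3-e_1$, and either choice makes $v_2/v_1$ an integer. So $n=2$. If $|v_1|\neq3|v_2|$, the long roots are unpaired. The only candidate for a witness of $(2e_2,2e_1)$ is then $-2e_1$, which is not one. Thus $|v_1|=3|v_2|$, and we get the Berger space of dimension $7$ or $\Sp(2)/\diag(z,z^3)$.

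\subsection{The exceptional algebras}

Let $V\subset\ft$ be a subspace which is spanned by roots and contains $v$. Consider the fixed point set of the torus in $H$ with Lie algebra $V^\perp$. It shows that the results above apply to the root system $\Delta\cap V$, with the same vector $v$. We call $\Delta\cap V$ a {\it section} through $v$.

(4)\quad {\it Type $G_2$}. If $v$ is parallel to a root, Lemma \ref{roots}(2) gives $H=\SU(2)_{\rm long}$ or $\SU(2)_{\rm short}$. Otherwise the positive roots project to
\[
m,\quad n,\quad m+n,\quad2m+n,\quad3m+n,\quad3m+2n
\]
in a suitable unit, with coprime positive integers $m,n$. Only the simple roots can be paired, and only when $m=n$. Modulo $3m+n$ these numbers are $m,-3m,-2m,-m,0,-3m$. A witness for the pair of roots with projections $(3m+n,m+n)$ therefore requires $3m+n=5$, that is, $(m,n)=(1,2)$. But then the pair with projections $(7,1)$ has no witness.

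(5)\quad {\it Type $F_4$}. Suppose $v$ is not parallel to a root. Then there are orthogonal long roots $\alpha,\beta\notin\Delta_0$. Either one of them is paired, or they have a witness. In both cases $v$ lies in a section of rank $3$ containing the system $B_2$ spanned by $\alpha,\beta$. This section is $B_3$ or $C_3$. By (2) and (3) we may assume $v=(1,1,1,0)$. Now $e_1\pm e_4$ are unpaired and have no witness, because $(1+k+c,c,c,k-1)$ is never a root for $c\neq0$ and $k\in\mathbb Z$.

So $v$ is a root, and it lies in a section $B_3$. By (2) it is short, say $v=e_1$, and $e_2\in\Delta_\h$. By Lemma \ref{roots}, $\so(6)\subset\h\subset\so(9)$. Hence $\h$ is conjugate to the standard $\so(7)\subset\so(9)$, and $G/H=T^1\mathbb O\mathrm P^2$.

(6)\quad {\it Types $E_6,E_7,E_8$}. Every root lies in a section $D_4$, so $v$ is not parallel to a root, by (2). The roots orthogonal to a given root form an irreducible system of corank one. So the Weyl group is transitive on orthogonal pairs of roots, and each such pair lies in a section $A_5$. By (1), $v$ is not parallel to a difference of orthogonal roots. Therefore $\Delta_\m=\Delta\backslash\Delta_0$, and this set contains an orthogonal pair $\alpha,\beta$.

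A witness $\gamma$ is not orthogonal to $\alpha$. Adjoin to $\alpha,\beta,\gamma$ a root orthogonal to neither $\alpha$ nor $\beta$. We obtain an irreducible section through $v$ of rank at most $4$. Enlarge it to an irreducible section of rank $5$, which is $A_5$ or $D_5$. By (1) and (2), the only remaining possibility is $v=(1,1,1,1,1,-5)$ in $A_5$. This vector lies in no smaller irreducible section. So these three types do not occur, and Theorem \ref{thm3} is proved.

\medskip
We close with what remains open. Each space in item 4 of Theorem \ref{thm3} is either $\Sp(2)/\diag(z,z^3)$, or contains $\Sp(2)/\diag(z,z)=\SO(5)/\SO(2)$ as a component of a fixed point set. For reversible metrics, Theorem \ref{thm2} and \cite{XZ} leave only the first three spaces of (\ref{five}).

\end{document}
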